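\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,booktabs,tabularx}
\usepackage[tmargin=1.4in,bmargin=1.2in,rmargin=1.4in,lmargin=1.4in]{geometry}
\usepackage[breaklinks=true]{hyperref}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\std}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\subjclass[2020]{15B99 (primary); 15A18, 44A10, 51M10 (secondary)}

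\keywords{Hyperbolic space, Lorentz--Gram matrix, entrywise preserver,
Loewner order, exponentially convex function,
L\'evy--Khintchine representation}

\begin{document}

\title[Distance preservers via Loewner monotonicity]%
{Distance preservers for Lobachevsky space\\ via Loewner monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to Belton, Guillot, Khare
and Putinar, of the entrywise preservers of Lorentz--Gram matrices. Every
preserver is shown to be monotone for the Loewner order. Its derivative in
the logarithmic variable is therefore a two-sided Laplace transform, and the
L\'evy--Khintchine-type representation is found by integrating. Neither
Krein's screw lines nor the theory of invariant kernels is required, and the
representation is derived for all preservers at once.
\end{abstract}

\maketitle

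\tableofcontents

\section{Introduction}

Schoenberg determined the functions that act entrywise to preserve Euclidean
squared-distance matrices \cite{Sch38} and spherical Gram matrices
\cite{Sch42}. The corresponding problem in negative curvature was solved
recently by Belton, Guillot, Khare and Putinar \cite{BGKP}. It concerns the
set $\cM_{1+}$ of \emph{Lorentz--Gram matrices}: the symmetric matrices, of
any size, with entries in $[1,\infty)$, unit diagonal and exactly one
positive eigenvalue. These are the matrices $[\cosh d(x_i,x_j)]$ formed from
finitely many points of infinite-dimensional Lobachevsky space.

Let us call $f:[1,\infty)\to[1,\infty)$ a \emph{preserver} if
$f[M]:=[f(m_{ij})]\in\cM_{1+}$ for every $M=[m_{ij}]\in\cM_{1+}$. No
regularity is assumed. The main theorem of \cite{BGKP} is as follows.

\begin{theorem}[Belton--Guillot--Khare--Putinar]\label{main}
A function $f:[1,\infty)\to[1,\infty)$ is a preserver if and only if
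\begin{equation}\label{rep}
f(t)=1+\gamma1_{(1,\infty)}(t)+\beta\frac{t^\alpha-1}{\alpha}
+\int_{(0,\infty)}(1-t^{-s})\std\nu(s)\qquad(t\ge1),
\end{equation}
where $\alpha\in[0,1]$, $\beta\ge0$, $\gamma\ge0$ and $\nu$ is a positive
measure on $(0,\infty)$, with
\begin{equation}\label{constraints}
\int_{(0,\infty)}\min\{s,1\}\std\nu(s)<\infty
\quad\text{and, if $\alpha>0$,}\quad
\beta\ge\alpha\bigl(1+\gamma+\nu((0,\infty))\bigr).
\end{equation}
When $\alpha=0$, the quotient $(t^\alpha-1)/\alpha$ is read as $\log t$.
\end{theorem}

The difficult half is necessity. The proof in \cite{BGKP}, which is the only
earlier one known to us, studies $\phi(x):=f(e^x)$ through the Hankel kernel
$\phi(x+y)$. This kernel has one positive square, and a positive-semidefinite
kernel is extracted from it in two different ways, according to the growth
of~$f$. That argument draws on Krein's classification of screw lines
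\cite{Krein,IK} and on the description of the invariant positive-semidefinite
kernels on Lobachevsky space \cite{FH}.

Our observation is that a preserver is monotone for the Loewner order
(Lemma~\ref{monotone}). Comparing a rank-one matrix with its multiples then
shows that the kernel $\phi'(x+y)$ is positive semidefinite, so
\[
\phi'(x)=\int_\R e^{sx}\std\mu(s)
\]
for a positive measure $\mu$, by the Bernstein--Widder theorem. The concavity
of $f$ and of $\log\phi$, both visible on small matrices, leaves room in
$[0,\infty)$ for only one atom of $\mu$, situated at a point $\alpha\le1$.
Integration now gives (\ref{rep}). Table~\ref{comparison} sets the two proofs
side by side.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}YYY@{}}
\toprule
\textbf{Task} & \textbf{In \cite{BGKP}} & \textbf{Here}\\
\midrule
The bound $\alpha\le1$
 & Matrices of growing size and an iteration
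 & A $4\times4$ test matrix\\
Regularity of $f$
 & Analyticity, from the theorem of Krein and Faraut--Harzallah
 & Continuity of convex functions\\
Producing a measure
 & Separate arguments for $\alpha>0$ and $\alpha=0$
 & One Laplace transform\\
Controlling the growing terms
 & Krein's classification of screw lines
 & The inequality $\phi'\ge\alpha\phi$\\
The jump $\gamma$
 & Reduction to continuous preservers
 & A constant of integration\\
\bottomrule
\end{tabularx}
\vspace{4pt}
\caption{The two proofs of necessity in Theorem~\ref{main}.}
\label{comparison}
\end{table}

Several ingredients are borrowed. The blow-up that frees the diagonal, the
concavity of $\log\phi$ and the use of rank-one matrices together with
Widder's theorem all come from \cite{BGKP}. The block matrix in
Lemma~\ref{monotone} was used by the same authors, with positive-semidefinite
blocks, in their work on negativity preservers \cite[Lemma~2.1]{BGKPneg}.
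Differentiating a Loewner-monotone entrywise map to obtain positivity is a
familiar step; see Hiai \cite[Theorem~3.2]{Hiai}. Our proof of sufficiency
condenses the one in \cite[Section~3]{BGKP}. It rests on facts about Hadamard
powers that go back to Bapat and Micchelli \cite{Bapat,Mic} for negative
exponents and to Monod and Py \cite[Theorem~3.10]{MonodPy} for exponents in
$[0,1]$; see also \cite{Monod}. What is new is the Loewner monotonicity of
preservers and the route from there to (\ref{rep}).

No result of \cite{BGKP} is assumed below. Beyond elementary linear algebra
and real analysis, we quote only the Bernstein--Widder theorem, a version of
which is also needed in \cite{BGKP}. Section~\ref{sec:prelim} collects the
tools, Section~\ref{sec:preservers} contains the matrix arguments and
Section~\ref{sec:character} completes the proof. We close with some remarks
in Section~\ref{sec:conclusion}.

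\subsection{Notation}

All matrices are real and eigenvalues are counted with multiplicity. For
symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite,
and $n_+(A)$ is the number of positive eigenvalues of $A$. We write
$A^{\circ a}:=[a_{ij}^a]$ for a Hadamard power, $\otimes$ for the Kronecker
product, $\Id_m$ for the $m\times m$ identity matrix and $\bone_m$ for the
column vector of $m$ ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentz--Gram matrices}

The number $n_+(A)$ is the largest dimension of a subspace on which the
quadratic form of $A$ is positive definite. Hence
\begin{equation}\label{inertia}
n_+(A)\le n_+(B)\quad\text{if }A\preceq B,
\qquad\text{and}\qquad n_+(P^TAP)\le n_+(A)
\end{equation}
for any matrix $P$ of compatible size. The condition $n_+(A)\le1$ is stable
under limits.

As in \cite{BGKP}, we let $\cM^*$ be the set of symmetric matrices with
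entries in $[1,\infty)$ and put
\[
\cM^*_{1+}:=\{A\in\cM^*:n_+(A)=1\}.
\]
Every $A\in\cM^*$ has positive trace, so it lies in $\cM^*_{1+}$ as soon as
$n_+(A)\le1$. This is so, in particular, if $A$ has rank one.

\begin{lemma}\label{powers}
Let $M=[m_{ij}]\in\cM_{1+}$ have first column $\bv=(v_1,\ldots,v_n)^T$.
If $s\ge0$ and $\alpha\in[0,1]$ then
\[
0\preceq M^{\circ-s}\qquad\text{and}\qquad M^{\circ\alpha}\preceq\bw\bw^T,
\quad\text{where }\bw:=(v_1^\alpha,\ldots,v_n^\alpha)^T.
\]
\end{lemma}

\begin{proof}
Let $\be$ be the first standard basis vector. Given $\bu\in\R^n$, the vector
$\bu':=\bu-(\bv^T\bu)\be$ satisfies $\be^TM\bu'=0$. As $\be^TM\be=1$ and
$n_+(M)=1$, we must have
\[
0\ge(\bu')^TM\bu'=\bu^TM\bu-(\bv^T\bu)^2.
\]
Thus $M\preceq\bv\bv^T$, and so $G=[g_{ij}]:=[1-m_{ij}/(v_iv_j)]$ is positive
semidefinite. Its diagonal entries lie in $[0,1)$, whence $|g_{ij}|<1$ for
all $i$ and $j$. For any real $a$, the binomial series gives
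\[
m_{ij}^a=v_i^av_j^a(1-g_{ij})^a
=v_i^av_j^a\Bigl(1+\sum_{k=1}^\infty(-1)^k\binom{a}{k}g_{ij}^k\Bigr).
\]
Each $G^{\circ k}$ is positive semidefinite, by the Schur product theorem.
The coefficients in the sum are non-negative if $a\le0$ and non-positive if
$0\le a\le1$, and both claims follow.
\end{proof}

\subsection{Exponentially convex functions}

We recall Jensen's elementary result that a locally bounded midpoint-convex
function on an open interval is convex, and so continuous
\cite[Section~71]{RV}.

A function $g:(0,\infty)\to\R$ is \emph{exponentially convex} if it is
continuous and the matrix $[g(x_i+x_j)]_{i,j=1}^n$ is positive semidefinite
for all $n\ge1$ and $x_1,\ldots,x_n>0$. The following classical theorem is due
to Bernstein \cite{Bernstein} and Widder \cite{Widder}; for a textbook proof,
see \cite[Theorem~5.5.4]{Akhiezer}.

\begin{theorem}[Bernstein--Widder]\label{BW}
If $g:(0,\infty)\to\R$ is exponentially convex then there is a positive
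measure $\mu$ on $\R$ such that
\[
g(x)=\int_\R e^{sx}\std\mu(s)\qquad(x>0).
\]
\end{theorem}

As for any Laplace transform that converges on an open interval, the measure
is unique and finite on compact sets, and we may differentiate under the
integral sign.

\section{Distance preservers}\label{sec:preservers}

\subsection{Sufficiency of the representation}

\begin{proposition}\label{sufficient}
Any function $f$ given by \textup{(\ref{rep})} and
\textup{(\ref{constraints})} is a preserver.
\end{proposition}

\begin{proof}
Let $M\in\cM_{1+}$ and let $\bw$ be as in Lemma~\ref{powers}. Since $f\ge1$
and $f(1)=1$, it is enough to show that $f[M]$ is negative semidefinite on the
hyperplane $\bw^\perp$. Fix $\bu\in\bw^\perp$ and set $Q(h):=\bu^Th[M]\bu$ for
any $h:[1,\infty)\to\R$. The functional $Q$ is a finite linear combination of
point evaluations, so it commutes with pointwise limits and with integrals.
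By Lemma~\ref{powers},
\[
Q(t^\alpha)\le0\le Q(t^{-s})\qquad(s\ge0),
\]
and letting $s\to\infty$ shows that $Q(1_{\{1\}})\ge0$.

If $\alpha>0$ then $c:=\beta/\alpha-1-\gamma-\nu((0,\infty))\ge0$ and
\[
f(t)=\frac{\beta}{\alpha}t^\alpha-c\,t^0-\gamma1_{\{1\}}(t)
-\int_{(0,\infty)}t^{-s}\std\nu(s),
\]
so $Q(f)\le0$. If $\alpha=0$ then $Q(1)=0$. Hence $Q$ is non-positive on
$1_{(1,\infty)}$, on $1-t^{-s}$ and on
$\log t=\lim_{s\to0+}(1-t^{-s})/s$, and again $Q(f)\le0$.
\end{proof}

\subsection{Loewner monotonicity}

We first remove the restriction on the diagonal, using the blow-up from
\cite[Theorem~3.4]{BGKP}. Note that a preserver satisfies $f(1)=1$, since
the $1\times1$ matrix $[1]$ is Lorentz--Gram.

\begin{lemma}\label{blowup}
If $f$ is a preserver and $R\in\cM^*_{1+}$ then $f[R]\in\cM^*_{1+}$.
\end{lemma}

\begin{proof}
Suppose $R=[r_{ij}]$ is $n\times n$. Given $m\ge1$, let
$P:=\Id_n\otimes\bone_m$, so that $PRP^T$ is obtained by inflating each entry
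of $R$ to a constant $m\times m$ block. Let $M$ be this matrix with its
diagonal entries replaced by $1$. Then $M\preceq PRP^T$, so $M\in\cM_{1+}$ by
(\ref{inertia}), and therefore $n_+(f[M])=1$. With
$D:=\diag(f(r_{11})-1,\ldots,f(r_{nn})-1)$, we have
\[
f[M]=Pf[R]P^T-D\otimes\Id_m,
\qquad\text{so}\qquad
m^{-2}P^Tf[M]P=f[R]-m^{-1}D.
\]
The last matrix has at most one positive eigenvalue, by (\ref{inertia}).
Now let $m\to\infty$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{monotone}
Let $f$ be a preserver. If $A\in\cM^*$ and $B\in\cM^*_{1+}$ are such that
$A\preceq B$ then $f[A]\preceq f[B]$.
\end{lemma}

\begin{proof}
For symmetric matrices $X$ and $Y$ of the same size, the matrix
\[
T(X,Y):=\begin{bmatrix}X&Y\\Y&X\end{bmatrix}
\]
acts as $X+Y$ on vectors of the form $(\bu,\bu)$ and as $X-Y$ on those of the
form $(\bu,-\bu)$. Consequently,
\[
n_+\bigl(T(X,Y)\bigr)=n_+(X+Y)+n_+(X-Y).
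\]
Since $A+B\preceq2B$ and $A-B\preceq0$, we see that $T(A,B)\in\cM^*_{1+}$.
Applying Lemma~\ref{blowup} to this matrix gives
\[
n_+(f[A]+f[B])+n_+(f[A]-f[B])=1.
\]
The first term is at least $1$, because $f[A]+f[B]$ has positive trace, so the
second is zero.
\end{proof}

\subsection{Three tests}

\begin{proposition}\label{tests}
Let $f$ be a preserver and let $\phi(x):=f(e^x)$ for $x>0$.
\begin{itemize}
\item[(1)] The function $f$ is non-decreasing and concave on $(1,\infty)$.
\item[(2)] The function $\log\phi$ is concave.
\item[(3)] The function $\phi$ is differentiable and $\phi'$ is exponentially
convex.
\end{itemize}
\end{proposition}

\begin{proof}
(1) If $1<a\le c$ and $b:=(a+c)/2$ then
\[
[a]\preceq[c]\qquad\text{and}\qquad
\begin{bmatrix}a&c\\c&a\end{bmatrix}\preceq
\begin{bmatrix}b&b\\b&b\end{bmatrix},
\]
and in each case the larger matrix has rank one. We apply
Lemma~\ref{monotone} and sum the entries, to find that $f(a)\le f(c)$ and
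$f(a)+f(c)\le2f(b)$. Thus $f$ is monotone and midpoint concave, so concave
and continuous.

(2) Given $x$, $y>0$, let $\bv:=(e^x,e^y)^T$. By Lemma~\ref{blowup}, the
$2\times2$ matrix $f[\bv\bv^T]$ has exactly one positive eigenvalue, so its
determinant is non-positive:
\[
\phi(2x)\phi(2y)\le\phi(x+y)^2.
\]
Hence the continuous function $\log\phi$ is midpoint concave, and so concave.

(3) Given $x_1,\ldots,x_n>0$ and $h>0$, let
$\bv:=(e^{x_1},\ldots,e^{x_n})^T$. Lemma~\ref{monotone}, applied to
$\bv\bv^T\preceq e^h\bv\bv^T$, shows that
\[
\bigl[\phi(x_i+x_j+h)-\phi(x_i+x_j)\bigr]_{i,j=1}^n\succeq0.
\]
Being concave, $f$ has a finite non-increasing right derivative $f'_+$ on
$(1,\infty)$, so $\phi$ has the locally bounded right derivative
$g(x):=e^xf'_+(e^x)$. Dividing by $h$ and letting $h\to0+$, we obtain
$[g(x_i+x_j)]\succeq0$. The case $n=2$, tested on the vector $(1,-1)^T$,
shows that $g$ is midpoint convex, so $g$ is continuous. A concave function
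with a continuous right derivative is differentiable, and therefore
$\phi'=g$.
\end{proof}

\section{Characterisation of distance preservers}\label{sec:character}

The rest of the argument involves no matrices.

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{sufficient}, we need only show that a given
preserver $f$ has the stated form. By Proposition~\ref{tests}(3) and
Theorem~\ref{BW}, there is a positive measure $\mu$ such that
\[
\phi'(x)=\int_\R e^{sx}\std\mu(s)\qquad(x>0).
\]

\smallskip\noindent\emph{The order.}
By Proposition~\ref{tests}(2), the non-negative function $\phi'/\phi$ is
non-increasing. If $\alpha\ge0$ is its limit at infinity then
\[
\psi:=\phi'-\alpha\phi\ge0
\qquad\text{and}\qquad
\lim_{x\to\infty}x^{-1}\log\phi(x)=\alpha.
\]
As $f$ is concave, $f(t)=O(t)$ as $t\to\infty$, and so $\alpha\le1$.

\smallskip\noindent\emph{The support of $\mu$.}
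If $a>\alpha$ then
\[
\mu([a,\infty))\le e^{-ax}\phi'(x)
=\frac{\phi'(x)}{\phi(x)}\,e^{-ax}\phi(x)\to0\qquad\text{as }x\to\infty.
\]
Hence $\mu$ has no mass on $(\alpha,\infty)$, and so
\[
-\psi'(x)=\int_{(-\infty,\alpha]}(\alpha-s)e^{sx}\std\mu(s)
\ge\int_{[0,\alpha)}(\alpha-s)\std\mu(s)\qquad(x>0).
\]
The right-hand side does not depend on $x$. Were it positive, $\psi$ would
eventually be negative. Thus $\mu$ has no mass on $[0,\alpha)$ either, and is
carried by $(-\infty,0)\cup\{\alpha\}$. We let $\beta:=\mu(\{\alpha\})$ and
$\nu(E):=\int_{-E}|s|^{-1}\std\mu(s)$ for any Borel set
$E\subseteq(0,\infty)$, so that
\begin{equation}\label{derivative}
\phi'(x)=\beta e^{\alpha x}+\int_{(0,\infty)}se^{-sx}\std\nu(s)\qquad(x>0).
\end{equation}

\smallskip\noindent\emph{The representation.}
Since $\phi$ is non-decreasing and $\phi\ge1$, the quantity
$\gamma:=\phi(0+)-1$ exists and is non-negative. Integrating
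(\ref{derivative}) over $(0,x)$, we find by Tonelli's theorem that
\begin{equation}\label{integrated}
\phi(x)=1+\gamma+\beta\frac{e^{\alpha x}-1}{\alpha}
+\int_{(0,\infty)}(1-e^{-sx})\std\nu(s),
\end{equation}
where the quotient is read as $x$ if $\alpha=0$. Together with $f(1)=1$, this
is (\ref{rep}).

\smallskip\noindent\emph{The constraints.}
As $\phi(1)$ is finite and $1-e^{-s}\ge(1-e^{-1})\min\{s,1\}$, the
integrability condition in (\ref{constraints}) holds. Finally,
(\ref{derivative}) and (\ref{integrated}) give
\[
0\le\psi(x)=\beta+\int_{(0,\infty)}se^{-sx}\std\nu(s)
-\alpha\Bigl(1+\gamma+\int_{(0,\infty)}(1-e^{-sx})\std\nu(s)\Bigr).
\]
As $x\to\infty$, the first integral tends to $0$, by dominated convergence,
and the second increases to $\nu((0,\infty))$. If $\alpha>0$, this yields
$\beta\ge\alpha\bigl(1+\gamma+\nu((0,\infty))\bigr)$, as required.
\end{proof}

\begin{remark}
The uniqueness of the parameters, established in \cite[Section~3.7]{BGKP},
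can also be read off. Any representation (\ref{rep}) has $\gamma=f(1+)-1$ and
leads to (\ref{derivative}) on differentiation. Since $\beta>0$ whenever
$\alpha>0$, the unique representing measure of $\phi'$ determines $\alpha$,
$\beta$ and~$\nu$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

Section~\ref{sec:character} uses nothing about $f:[1,\infty)\to[1,\infty)$
except that $f(1)=1$ and that the three conclusions of
Proposition~\ref{tests} hold. These conditions therefore characterise the
preservers. None of the three may be dropped: the functions
\[
t\mapsto t^2,\qquad t\mapsto\tfrac12\bigl(t+\sqrt{t}\,\bigr)
\qquad\text{and}\qquad t\mapsto\min\{t,2\}
\]
violate (1), (2) and (3), respectively, while satisfying the other two.

It is also possible to say where the saving comes from. Rank-one test matrices
cannot exclude a function such as $t\mapsto2t-\sqrt{t}$, which sends each
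of them to a matrix with one positive eigenvalue. In \cite{BGKP}, negative
multiples of intermediate powers are ruled out by studying the image of a
geodesic, and this is one of the places where screw lines enter. Here the
additional information comes from the matrices $T(\bv\bv^T,e^h\bv\bv^T)$,
which have rank two. Their symmetry confines the positive eigenvalue to one
invariant subspace, and on the other we are left with an ordinary positivity
condition.

\end{document}
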